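# Delay dependence of the global threshold for driven clusters in coupled Cayley tree networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when sibling leaves in a Cayley tree of delay-coupled logistic maps synchronize from every initial history. The usual Lyapunov function argument requires a coupling $\varepsilon\ge 3/4$, whatever the delay $\tau$ and the branching number $k$. We prove that $\varepsilon>2/3$ suffices on binary and ternary trees for all delays, and that $\varepsilon\ge0.7$ suffices on all Cayley trees for $1\le\tau\le5$. We then show that the threshold does depend on the delay. For large $L$ it equals
$$\frac34-\frac{\ln L-\ln\ln L+O(1)}{4L},$$
where $L=\log_4k$ without delay and $L=\min(2\tau,\log_4k)$ with delay. This holds outside a crossover range of delays, in which the distance from $3/4$ is determined asymptotically within a factor of two. On strongly branching trees, a short delay therefore enforces clusters that are not enforced at zero delay or at long delay.

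## 1 Introduction

Networks of chaotic units often split into synchronized clusters, and transmission delays can enhance or suppress synchronization [1,2]. A cluster is called driven when its members are held together by a common input from outside [3]. The leaves attached to one node of a Cayley tree are the simplest example. Coherent states of undelayed maps on such trees were studied in [4].

Singh and Jalan [5] found numerically that strong coupling produces driven clusters of last-generation siblings, and that these persist when the delay or the initial condition changes. Their example of this regime has $\varepsilon=0.7$. They explained the robustness by the cancellation of the delayed term in the Lyapunov function of two siblings. The same argument is used for bipartite networks [2] and in later work on trees with heterogeneous delays [6].

The cancellation shows that synchronized siblings stay synchronized. To deduce attraction from it, one bounds the slope of the map by its maximum, as in [3], and this requires $\varepsilon\ge3/4$. Lower thresholds have been obtained from transverse Lyapunov exponents of typical orbits, for small bipartite networks [3] and for unidirectionally coupled trees [7]. Such exponents do not control all orbits [8]. We know of no earlier proof of global sibling synchronization below $3/4$ on these trees.

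In this paper we prove such a result for the trees of [5], including the example $\varepsilon=0.7$. We also determine how the global threshold depends on branching and delay. No simulations are used, and the decimals in the proofs are evaluations of closed formulas.

## 2 Model

We take the model of [5],
$$x_i(t+1)=(1-\varepsilon)f(x_i(t))+\frac{\varepsilon}{\deg i}\sum_jA_{ij}f(x_j(t-\tau)),\tag{1}$$
with $f(x)=4x(1-x)$, $0\le\varepsilon\le1$ and an integer delay $\tau\ge0$. A history assigns values in $[0,1]$ to all nodes at times $-\tau,\dots,0$. The matrix $A$ is the adjacency matrix of a finite Cayley tree with at least two generations below the root. Every internal node other than the root has $k\ge2$ children. None of our bounds depends on the height. Put
$$c=1-\varepsilon,\qquad a=4c,\qquad \eta=a-1=3-4\varepsilon,\qquad \kappa=\frac{k}{k+1}.$$

A *sub-family* consists of $k$ sibling leaves $x_1,\dots,x_k$ and their parent $y$. If $w$ denotes the grandparent, then
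$$x_i(t+1)=F_t(x_i(t)),\qquad F_t(x)=cf(x)+\varepsilon f(y(t-\tau)),\tag{2}$$
$$y(t+1)=cf(y(t))+\frac{\varepsilon}{k+1}\Big[f(w(t-\tau))+\sum_{i=1}^kf(x_i(t-\tau))\Big].\tag{3}$$

## 3 Global synchronization and synchronized clusters

Let $I(t)=[\min_ix_i(t),\max_ix_i(t)]$, and let $D(t)$ be its length. Then $D^2$ is the largest of the pairwise Lyapunov functions of [5].

*Globally synchronized clusters:* The leaves are globally synchronized if $D(t)\to0$ for every history and every sub-family. The *threshold* $\varepsilon_c$ is the supremum of the couplings at which this fails. We thus use exact synchronization, as in the Lyapunov analysis of [5], rather than the matching of minima used in its simulations.

The difference $\Delta=x_i-x_j$ of two siblings satisfies
$$|\Delta(t+1)|=a\,|1-x_i-x_j|\,|\Delta|\le a|\Delta|(1-|\Delta|),\tag{4}$$
with the right-hand sides taken at time $t$. Hence the leaves are globally synchronized for $\varepsilon\ge3/4$, exponentially for $\varepsilon>3/4$.

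## 4 Mechanism of cluster formation

Let $2/3<\varepsilon<3/4$, so that $1<a<4/3$, and set
$$b=\min(\eta/2,\,1/8),\qquad\beta=2b/5 .$$
Then
$$a(1-2b)<1,\qquad cf(v)\ge v\ \ (0\le v\le b),\qquad b/c<\tfrac12<(1-2b)^2.\tag{5}$$
Call a value *low* if it is below $b$, *high* if it is above $1-b$, and *middle* otherwise. The map $F_t$ contracts at middle values. Siblings can therefore separate only during excursions of the following kind.

*Bursts:* The leaves have a burst of level $\lambda$ and length $n\ge1$ at time $s$ if
$$\max_ix_i(s+1)>1-\lambda,\qquad \min_ix_i(s+r)<\lambda\quad(2\le r\le n).$$
A burst of the parent is defined in the same way with $y$.

A burst is entered through the neighbourhood of the critical point, where the map contracts. Only long bursts can make up for this. The feedback through the parent limits their length in two ways:

1. *Echo.* The passage near the critical point returns to the leaves after about $2\tau$ steps and ends the burst.
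2. *Leakage.* Each leaf supplies a fraction $1/(k+1)$ of the parent's input. This seed grows by a factor close to $4$ per step and ends the burst after about $\log_4k$ steps.

Sections 6 and 7 make this picture precise. Grouping a critical passage with the excursion that follows it is the bound-period idea of one-dimensional dynamics [9].

## 5 Results

### 5.1 Robustness of driven clusters

**Theorem 1.** *The leaves are globally synchronized in each of the following cases:*

1. *$\varepsilon>2/3$, $k\in\{2,3\}$, and any $\tau\ge0$;*
2. *$\varepsilon\ge0.7$, $k\le4000$, and any $\tau\ge0$;*
3. *$\varepsilon\ge0.7$, any $k$, and $1\le\tau\le5$.*

*The convergence is exponential for $\varepsilon\ne3/4$.*

### 5.2 Delay-induced driven clusters

Define
$$\ell=\lfloor\log_4k\rfloor-2,\qquad \psi(L)=\frac{\ln L-\ln\ln L}{4L}.$$
Put $L=\ell$ if $\tau=0$, and $L=\min(2\tau,\ell)$ if $\tau\ge1$. Put $\vartheta=0$ if $2\tau\le\ell$, and $\vartheta=\ell/(2\tau)$ otherwise.

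**Theorem 2.** *There is an absolute constant $L_0$ such that, whenever $L\ge L_0$,*
$$\psi(L)\le\frac34-\varepsilon_c\le(1+\vartheta)\Big(\psi(L)+\frac2L\Big).$$
*In particular, $\varepsilon_c=3/4-\psi(L)+O(1/L)$ if $2\tau\le\ell$ or $2\tau\ge\ell\ln\ell$.*

Thus no constant below $3/4$ works for all trees and delays. On a strongly branching tree the threshold is also not monotone in $\tau$. A short delay lowers it, and a long delay restores the undelayed value up to $O(1/\ell)$. The effect occurs already at the coupling used in [5].

**Corollary 3.** *Let $\varepsilon=0.7$ and $k\ge4^{34}$. The leaves are globally synchronized for $1\le\tau\le5$. They are not globally synchronized for $\tau=0$ or for any $\tau\ge496$.*

## 6 Lyapunov function analysis

Throughout this section $2/3<\varepsilon<3/4$. Define
$$\Gamma_n=\frac{27}{64}\,\frac{\eta\,a^{2n+1}}{a^n-1}\qquad(n\ge1),$$
and, for $n\ge2$,
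$$P_n=\max_{i\text{ even}}\binom{n-2}{i}c^{\,n-2-i}(\varepsilon\sqrt\kappa)^i,\qquad K_n=\frac{\beta(k+1)}{\varepsilon(4-4\beta)^{n-2}P_n},\qquad R_n=a^{2n+2}K_n.$$

**Proposition 4.** *Let $N\ge1$ satisfy $\Gamma_N<1$. Assume either*

*(i) $\varepsilon\ge0.7$, $\tau\ge1$ and $2\tau+1\le N$, or*

*(ii) $R_n<1$ for all $n>N$.*

*Then $D(t)\to0$ exponentially for every history.*

We first record some properties of these constants. Since $\Gamma_n$ is a convex function of $a^n$ for fixed $a$,
$$\Gamma_n\le\max(\Gamma_1,\Gamma_N)\quad(1\le n\le N),\qquad \Gamma_1=\tfrac{27}{64}a^3<1.$$
Both $\Gamma_n$ and $R_n$ increase with $a$. For $\Gamma_n$, write $(a^n-1)/\eta=\sum_{j<n}a^j$. For $R_n$, consider each term of the maximum separately.

The maximum defining $P_n$ has at most $n/2$ terms. As $c<\varepsilon\sqrt\kappa<3c$, their sum is
$$\tfrac12\big[(c+\varepsilon\sqrt\kappa)^{n-2}+(c-\varepsilon\sqrt\kappa)^{n-2}\big]\ge\tfrac14(c+\varepsilon\sqrt\kappa)^{n-2}.$$
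Consequently
$$R_n\le\bar R_n:=\frac{2\beta n(k+1)\,a^{2n+2}}{\varepsilon\,q^{\,n-2}},\qquad q=(4-4\beta)(c+\varepsilon\sqrt\kappa)>3.\tag{6}$$
Because $a^2<16/9$, we have $\bar R_{n+1}/\bar R_n<8/9$ for $n\ge2$.

### 6.1 Bursts propagate backward in time

We have $D(1)\le c$, and the iterates of $v\mapsto av(1-v)$ from $c$ converge to $1-1/a$. By (4), there is therefore $t_1\ge1$ such that for $t\ge t_1$
$$D(t)\le1/4,\qquad\text{and}\qquad D(t)\le0.17\ \text{ if }\varepsilon\ge0.7.\tag{7}$$
Let $\mu(t)$ and $\nu(t)$ be the distances from $\{0,1\}$ to $I(t)$ and to $y(t)$, respectively. Then $\min_if(x_i)=f(\mu)$ and $f(y)=f(\nu)$. We use $1-f(x)=(1-2x)^2$ repeatedly.

**Lemma 5.**

*(a) If $\min_ix_i(t+1)<b$, then $\nu(t-\tau)<\beta$.*

*(b) If $y(t+1)<\beta$, then $\mu(t-\tau)<b/4$.*

*(c) If $\nu(t)<\beta$, then $y(t+1)<1-\beta$.*

*(d) If $t\ge t_1$ and $\mu(t)<b/4$, then $\max_ix_i(t+1)<1-b/4$ and $y(t+\tau+1)<1-\beta$.*

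*Proof.* Part (a) follows from (2) and $\varepsilon f(\beta)>\frac23\cdot\frac85\cdot\frac{19}{20}\,b>b$. Part (b) follows from (3) and $\varepsilon\kappa f(b/4)>\frac49\cdot\frac{31}{32}\,b>\beta$. In (c), $1-y(t+1)\ge c(1-2\beta)^2>1/5$.

In (d), every leaf lies within $\frac14+\frac1{32}$ of an endpoint, so $1-f(x_i(t))>3/16$. Hence $1-x_i(t+1)>3/64>b/4$ and $1-y(t+\tau+1)>1/12>\beta$. ∎

**Lemma 6.** *Let $n\ge2$ and $s-\tau\ge t_1$.*

1. *A leaf burst of level $b$ and length $n$ at $s$ implies a parent burst of level $\beta$ and length $n-1$ at $s-\tau$.*
2. *A parent burst of level $\beta$ and length $n$ at $s$ implies a leaf burst of level $b/4$ and length $n-1$ at $s-\tau$.*

*Proof.* For the first statement, (a) gives $\nu(s-\tau+r)<\beta$ for $1\le r\le n-1$. By (c), $y(s-\tau+r)<\beta$ for those $r\ge2$. Some leaf is high at $s+1$, so $f(y(s-\tau))>1-b/\varepsilon>13/16$. Thus $y(s-\tau+1)>13/64>\beta$, which forces $y(s-\tau+1)>1-\beta$.

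For the second, (b) gives $\mu(s-\tau+r)<b/4$ for $1\le r\le n-1$. By (d), $\min_ix_i(s-\tau+r)<b/4$ for those $r\ge2$. Suppose this also held for $r=1$. Then (2) and (5) would give $\mu(s-\tau)<b/4$, and (d) would contradict $y(s+1)>1-\beta$. Hence $\max_ix_i(s-\tau+1)>1-b/4$. ∎

### 6.2 A comparison orbit

Fix a large $T$. Since $I(t+1)\subset F_t(I(t))$, we can choose backward closed intervals $J_t\subset I(t)$ with $J_T=I(T)$ and $F_t(J_t)=J_{t+1}$. The mean value theorem for $F_{T-1}\circ\dots\circ F_0$ on $J_0$ gives an orbit $z(t+1)=F_t(z(t))$ such that
$$z(t)\in I(t)\quad(0\le t\le T),\qquad D(T)\le\prod_{t=0}^{T-1}a\,\delta(t),\qquad\delta(t)=|1-2z(t)|.\tag{8}$$

By (5), a middle value of $z$ is never followed by a low one. If $z(t+1)$ is high, then
$$\delta(t)^2<b/c,\tag{9}$$
so $z(t)$ is middle.

Therefore, from any middle time onward, the times up to $T-1$ split into *blocks* $\{s,\dots,s+n\}$, one for each middle time $s$. We call $n$ the length of the block. Either $n=0$, or $z(s+1)$ is high and $z(s+2),\dots,z(s+n)$ are low. In the second case the leaves have bursts of level $b$ at $s$ of every length up to $n$.

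**Lemma 7.** *If the block starting at $s$ has length at least $n\ge1$, then $\prod_{t=s}^{s+n}a\delta(t)\le\Gamma_n^{1/2}$.*

*Proof.* Put $\zeta_1=1-z(s+1)$ and $\zeta_r=z(s+r)$ for $2\le r\le n$. Then $\zeta_1\ge c\delta(s)^2$ and $\zeta_{r+1}\ge a\zeta_r(1-\zeta_r)$.

Let $\Pi_r=\prod_{j\le r}(1-\zeta_j)$, with $\Pi_0=1$. Induction gives $\zeta_r\ge a^{r-1}\zeta_1\Pi_{r-1}$, so
$$\Pi_r^{-1}-\Pi_{r-1}^{-1}=\zeta_r/\Pi_r\ge a^{r-1}\zeta_1.$$
Thus $\Pi_n^{-1}\ge1+S\zeta_1$, where $S=(a^n-1)/\eta$. Since $\delta(s+r)=1-2\zeta_r\le(1-\zeta_r)^2$, the square of the product is at most
$$\frac{4a^{2n+1}\zeta_1}{(1+S\zeta_1)^4}\le\frac{4a^{2n+1}}{S}\cdot\frac{27}{256}=\Gamma_n.\qquad∎$$

From now on we consider only blocks starting at times $s\ge t_2:=t_1+\tau(2\tau+3)$.

**Lemma 8 (echo).** *Let $\tau\ge1$. Every block has length at most $2\tau+3$, and at most $2\tau+1$ if $\varepsilon\ge0.7$.*

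*Proof.* Suppose the length is at least $2\tau+4$. Lemma 6 gives leaf bursts of level $b/4$ at $s-2\tau$ and at $s-4\tau$, the latter of length $2\tau$. The latter implies $\mu(s-2\tau)<b/4$. By Lemma 5(d), this excludes the former.

Now let $\varepsilon\ge0.7$, so that $b\le0.1$ and $b/c\le1/3$. If the length is at least $2\tau+2$, there is a leaf burst of level $b/4$ and length $2\tau$ at $s-2\tau$. Hence $\mu(s)<0.025$. By (7), $\delta(s)>0.61$, which contradicts (9). ∎

**Lemma 9 (leakage).** *For each $n\ge2$ there is an integer $j_n\in[2,n]$, independent of the orbit, with the following property. If the block starting at $s$ has length at least $n$, then $\delta(s-j_n\tau)^2\le K_n$.*

*Proof.* By Lemma 8, or trivially if $\tau=0$, we have $s-n\tau\ge t_1$. Lemma 6 gives a burst of length $n-j$ at $s-j\tau$ for each $1\le j\le n-1$. It is a parent burst of level $\beta$ for odd $j$, and a leaf burst of level $b/4$ for even $j$.

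For $1\le r\le n-j$, let $v(j,r)=\nu(s-j\tau+r)$ if $j$ is odd, and $v(j,r)=\mu(s-j\tau+r)$ if $j$ is even. All these numbers are below $\beta$. For $r\ge2$ they equal $y$ and $\min_ix_i$, respectively. Equations (2) and (3) then give
$$v(j,r)\ge(4-4\beta)\big[c\,v(j,r-1)+\varepsilon_j\,v(j+1,r-1)\big]\qquad(r\ge2),$$
where $\varepsilon_j=\varepsilon\kappa$ for odd $j$ and $\varepsilon_j=\varepsilon$ for even $j$.

Let the even number $i$ attain the maximum in $P_n$. Iterate the inequality $n-2$ times, starting from $(1,n-1)$, and keep the terms in which $j$ has increased exactly $i$ times. This yields
$$\beta>v(1,n-1)\ge(4-4\beta)^{n-2}P_n\,v(i+1,1).$$
Finally, (3) and the inclusion $z(t)\in I(t)$ give
$$v(i+1,1)=1-y(s-(i+1)\tau+1)\ge\frac{\varepsilon}{k+1}\,\delta(s-(i+2)\tau)^2.$$
Take $j_n=i+2$. ∎

### 6.3 Proof of Proposition 4

Suppose first that some leaf is low at every sufficiently late time. Lemma 5(a)–(c) and (7) show that eventually $y<\beta$ and $\mu=\min_ix_i<b/4$. Then (2) and (3) give $\mu(t+1)\ge2y(t-\tau)$ and $y(t+1)\ge\mu(t-\tau)$. So $y(t+2\tau+2)\ge2y(t)$, and $y$ must vanish at all late times. By (3), so do all $f(x_i)$, and $D$ is eventually zero.

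Otherwise, fix a time $t_3>t_2$ at which no leaf is low. For each $T>t_3$, the comparison orbit is middle at some $s_0\in\{t_3-1,t_3\}$. Split $[s_0,T-1]$ into blocks $B$, with starts $s_B$ and lengths $n_B$. We may assume that no factor in (8) vanishes. Define
$$g_B=\prod_{t=s_B}^{s_B+\min(n_B,N)}a\delta(t).$$
By (5) and Lemma 7, there is $\rho<1$, independent of $T$ and of the history, with $g_B\le\rho^{N+1}$ for all $B$.

In case (i), Lemma 8 gives $n_B\le N$. Hence $D(T)\le a^{s_0}\rho^{T-s_0}$.

In case (ii), we use (6) to increase $\rho<1$ so that also $R_n^{1/2}\le\rho^{n+1}$ for all $n>N$. The idea is to charge the excess length of each long block to the critical passages supplied by Lemma 9. Put
$$E=\sum_B(n_B-N)_+,\qquad e_B=\#\{n>N:\ \delta(s_B)^2\le K_n\}.$$

Fix $n>N$. The shift $s\mapsto s-j_n\tau$ maps the starts of blocks of length at least $n$ injectively to times $t$ with $\delta(t)^2\le K_n$. Such a time is middle, because $R_n<1$ implies
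$$\delta(t)<a^{-3}\le2-a\le1-2b.$$
It is therefore the start of a block, unless $t<s_0$. There are at most $n\tau$ such exceptions. For $\tau\ge1$ only $n\le2\tau+3$ occurs, and for $\tau=0$ there are no exceptions. Summing over $n>N$ gives
$$E\le\sum_Be_B+C_\tau,\qquad C_\tau=\tau(2\tau+3)^2.\tag{10}$$

If $e_B\ge1$, then $\delta(s_B)^2\le K_n$ for some $n\ge N+e_B$. Hence
$$g_B\,a^{e_B}\le a^{N+1+e_B}\delta(s_B)\le R_n^{1/2}\le\rho^{N+1+e_B}.$$
The bound $g_Ba^{e_B}\le\rho^{N+1+e_B}$ also holds for $e_B=0$. Moreover, by (10),
$$T-s_0\le\sum_B(N+1)+E\le\sum_B(N+1+e_B)+C_\tau .$$
Combining these estimates with (8), we obtain
$$D(T)\le a^{s_0+E}\prod_Bg_B\le a^{s_0+C_\tau}\rho^{\,T-s_0-C_\tau}.\qquad∎$$

## 7 Periodic patterns with a detached leaf

We now show that bursts of nearly the length allowed by echo and leakage do occur, and that they can keep one leaf apart from its siblings.

**Proposition 10.** *Let $0.7\le\varepsilon<3/4$, and let the integer $n$ satisfy $\eta a^n\ge64$ and $k\ge4^{n+2}$. Suppose that $\tau=0$, or that $2\tau$ is a sum of integers from $\{n,n+1\}$. Then (1) has a periodic orbit on which one leaf differs from its siblings at every time.*

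*Proof.* The hypotheses imply $a^n\ge320$ and $n\ge32$.

*Removal of the delay.* Let $X$ be a $2\tau$-periodic solution of the undelayed system. Set $x_i(t)=X_i(t)$ in even generations and $x_i(t)=X_i(t+\tau)$ in odd generations. Every edge joins generations of opposite parity, so this solves (1). This is an instance of the componentwise time shift of [10].

It therefore suffices to construct an undelayed orbit of period $p$, where $p=2\tau$, or $p=n$ if $\tau=0$. Divide $\mathbb Z/p\mathbb Z$ into consecutive segments of lengths $m\in\{n,n+1\}$.

*Equations.* In one sub-family put $x_2=\dots=x_k=x$ and $x_1=x+\Delta$. Let $u=(x+y)/2$ and $d=y-x$. With unmarked variables taken at time $t$, the undelayed equations of the sub-family become
$$f(u)=u(t+1)+\xi,\tag{11}$$
$$d(t+1)=-2(1-\eta)(1-2u)d+e,\tag{12}$$
$$\Delta(t+1)=a\Delta(1-2x-\Delta),\tag{13}$$
where
$$e=\frac{\varepsilon}{k+1}\big[f(x+\Delta)+f(w)-2f(x)\big],\qquad\xi=d^2-\frac e2.\tag{14}$$
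For node values in $[0,1]$, we have $|e|\le\sigma:=\frac38\,4^{-n-1}$.

We apply Brouwer's theorem to the box of the following trial data:

- values $e(t),\xi(t)\in[-\sigma,\sigma]$ for each $t$;
- values in $[0,1]$ for each node outside the sub-family and each $t$;
- values $u,d,\Delta$ at the start of each segment, with
$$0\le1-2u\le2^{1-n},\qquad|d|\le2^{n-2}\sigma,\qquad\eta/8\le\Delta\le1/5.\tag{15}$$

In each segment we use local time $r=0,\dots,m$. We solve (11) backward and (12), (13) forward, and check that the results satisfy (15).

*The mean $u$.* Let $G(v)=(1-\sqrt{1-v})/2$ be the left inverse branch of $f$. Let $\omega(m)$ be the trial value of $u$ at the start of the next segment, and put
$$\omega(r)=G(\omega(r+1)+\xi(r))\qquad(1\le r<m).$$
We have $G(v)\ge v/4$ and $G(\sin^2\theta)=\sin^2(\theta/2)$ for $0\le\theta\le\pi/2$. Also $0<G'\le1/2$ for $v\le3/4$. Backward induction gives
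$$4^{r-m-1}-\sigma/3\le\omega(r)\le\sin^2(2^{r-m-2}\pi)+\sigma.\tag{16}$$
In particular, $\omega(r)\ge(8\cdot4^{r-1}-1)\sigma/3>2^r\sigma$.

Set $u(r)=\omega(r)$ for $r\ge2$, $u(1)=1-\omega(1)$, and $u(0)=G(u(1)+\xi(0))$. Then (11) holds, and
$$(1-2u(0))^2=\omega(1)-\xi(0)\in(0,4^{1-n}].$$
So the computed $u(0)$ satisfies (15).

*The difference $d$.* Start from the trial value $d(0)$. Equation (12) gives $|d(1)|\le2\sigma$. With $\Lambda=2(1-\eta)\in[1.6,2)$, it also gives
$$|d(r+1)|+2\sigma\le\Lambda(|d(r)|+2\sigma).$$
Hence, for $1\le r\le m$,
$$|d(r)|\le4\sigma\Lambda^{r-1}\le\min\big(2^{r+1}\sigma,\ 2^{n+2}a^{-n}\sigma\big)\le2^{n-2}\sigma.$$
So $d(m)$ satisfies (15). Throughout the segment, $|d|<2^{-n-5}$ and $d^2\le\sigma/2$. For $r\ge1$ we also have $|d(r)|/2<\omega(r)$. Thus $x=u-d/2$ and $y=u+d/2$ lie in $(0,1)$.

*The detached leaf.* For $1\le r<m$ put $h_r=|1-2x(r)|$. By (16),
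$$1\ge h_r\ge\cos(2^{r-m-1}\pi)-2^{-n}\ge0.7.$$
Viète's formula $\prod_{j\ge2}\cos(2^{-j}\pi)=2/\pi$ gives
$$\prod_{r=1}^{m-1}h_r\ge\frac2\pi(1-2^{1-n})^n>\frac12.\tag{17}$$

Start (13) from the trial value $\Delta(0)$. Since $\eta\ge64a^{-n}>2^{6-n}$,
$$|1-2x(0)|<2^{2-n}<\eta/16\le\Delta(0)/2.$$
Hence $\Delta(1)=-v_1$, with $a\eta^2/128\le v_1\le1/5$.

We have $x(1)>1/2$, and $x(r)<1/2$ for $2\le r<m$. Therefore $\Delta(r)=v_r$ for $r\ge2$, where
$$v_{r+1}=av_r(h_r-v_r).$$
This recursion preserves $0<v_r\le1/5$. The signs of $\Delta$ show that $x+\Delta\in(0,1)$ throughout the segment.

Since $h_r-v_r\ge1/2$,
$$\frac1{v_{r+1}}=\frac1{ah_r}\Big(\frac1{v_r}+\frac1{h_r-v_r}\Big)\le\frac1{ah_r}\Big(\frac1{v_r}+2\Big).$$
Iterating and using (17), we find
$$\frac1{v_m}\le\frac{2a^{1-m}}{v_1}+\frac4\eta\le\frac{256}{\eta^2a^n}+\frac4\eta\le\frac8\eta.$$
So $\Delta(m)$ satisfies (15).

*The fixed point.* Update the trial data as follows. The computed $u(0)$ replaces the trial $u$ of its own segment. The computed $d(m)$ and $\Delta(m)$ replace the trial values of the next segment. New values of $e$ and then $\xi$ are given by (14), and they lie in $[-\sigma,\sigma]$. The nodes outside the sub-family are updated by the right-hand side of the undelayed equation (1).

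This defines a continuous map of the box into itself. A fixed point is a $p$-periodic solution on the whole tree, and $\Delta(t)\ne0$ for all $t$. ∎

## 8 Evaluation of the thresholds

**Proof of Theorem 1.** By (4), we may assume $\varepsilon<3/4$. By monotonicity in $a$, it suffices to evaluate $\Gamma_N$ and $R_n$ at the upper endpoint of each range of $a$.

For case 1, take $N=4$ and $a=4/3$, so that $\beta=1/20$ and $\Gamma_4<0.87$. The term $i=2$ of $P_n$ gives
$$R_5\le0.098\,(k+1)/\kappa,\qquad R_6\le0.069\,(k+1)/\kappa.$$
Both are below $1$, since $(k+1)/\kappa\le16/3$. Formula (6) gives $\bar R_7<0.77$ for $k=2$ and $\bar R_7<0.85$ for $k=3$. Proposition 4(ii) applies.

For cases 2 and 3, take $N=11$ and $a=6/5$, so that $\beta=0.04$ and $\Gamma_{11}<0.87$. Case 3 follows from Proposition 4(i). In case 2, $q\ge3.84\sqrt\kappa$ gives
$$\bar R_{12}\le2.26\times10^{-4}\,(k+1)(1+1/k)^5<0.96\qquad(2\le k\le4000),$$
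and Proposition 4(ii) applies. ∎

**Proof of Theorem 2.** For the left inequality, take $\eta=4\psi(L)$ and $N=L+\lceil\sqrt L\rceil$. As $L\to\infty$,
$$a^N=(1+o(1))\frac{L}{\ln L},\qquad\eta a^N\to1,\qquad\Gamma_N\to\frac{27}{64}.$$
If $L=2\tau$, Proposition 4(i) applies.

If $L=\ell$, then $4^{L+2}\le k<4^{L+3}$. Also $q\ge4(1-\eta/5)\sqrt\kappa$ and $N\eta=O(\ln L)$. Thus (6) gives
$$\bar R_{N+1}\le L^{O(1)}4^{-\sqrt L}\to0,$$
and Proposition 4(ii) applies. In both cases monotonicity covers all smaller $\eta>0$. Hence $\varepsilon_c\le3/4-\psi(L)$.

For the right inequality, put $n=L$ if $2\tau\le\ell$. Otherwise put $M=\lceil2\tau/\ell\rceil$ and $n=\lfloor2\tau/M\rfloor$, so that $2\tau$ is a sum of $M$ integers from $\{n,n+1\}$. In all cases
$$n\le L,\qquad n+1>\frac{L}{1+\vartheta},\qquad k\ge4^{n+2}.$$
Take $\eta=(\ln n-\ln\ln n+5)/n$. Then $\eta a^n\to e^5>64$, so Proposition 10 applies for large $L$. Therefore
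$$\frac34-\varepsilon_c\le\frac\eta4\le\frac Ln\Big(\psi(L)+\frac5{4L}\Big)\le(1+\vartheta)\Big(\psi(L)+\frac2L\Big)$$
for large $L$. The last assertion of the theorem follows because $\vartheta\psi(L)=O(1/L)$ in the stated ranges. ∎

**Proof of Corollary 3.** The first assertion is case 3 of Theorem 1. For the second, apply Proposition 10 with $n=32$. We have $0.2\cdot1.2^{32}>68$, and every integer at least $992$ is a sum of $32$'s and $33$'s. ∎

## 9 Conclusion

We have proved that last-generation siblings on binary and ternary Cayley trees synchronize for every history and every delay when $\varepsilon>2/3$. In general the threshold depends on the delay, although the delay cancels from the equation for the difference of two siblings. The delay enters through the length of the bursts that the parent can sustain. This length is limited by the round-trip time $2\tau$ and by $\log_4k$, and the smaller of the two fixes the distance of the threshold from $3/4$.

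The threshold studied here concerns all histories. We do not claim that the orbits of Proposition 10 are attracting, and the random initial conditions of [5] form clusters at much weaker coupling. The explicit constants in Theorem 1 and Corollary 3 are not optimized. The exact threshold for small $k$, and the sharp form of Theorem 2 for $\ell<2\tau<\ell\ln\ell$, remain open.
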